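# Covert MIMO Communications against Wardens with Rate-Limited Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study covert communication over a Gaussian MIMO channel when the adversary's antennas belong to separate wardens. The wardens know the code, have unlimited computing power, and may run any interactive protocol, but each can broadcast only a given number of nats per channel use. We determine the covert capacity under a variational distance constraint for all cooperation rates and all secret-key throughputs. It is the value of a finite-dimensional convex program. The proof rests on a resolvability theorem that holds against all protocols at once, and on a limit theorem that gives the exact constant in the communication complexity of the Gaussian Gap-Hamming problem.

## I. Introduction

A transmitter that must remain undetected can send on the order of $\sqrt n$ bits in $n$ uses of a Gaussian channel [1]. The constant in this law, the covert capacity, was found under relative entropy in [2], [3] and under variational distance in [4]. Wang and Bloch [5] obtained it for MIMO channels under variational distance. They also gave a sufficient key throughput and left its optimality open. Later work treats the tradeoff between message and key over discrete channels [6], second-order terms [7], and quasi-static MIMO fading [8].

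In these results, one detector holds all of the adversary's samples. Work on several wardens typically assumes either that they pool their observations [9] or that they do not communicate [10]. A network of sensors lies between these cases. Limited collusion was modeled for the wiretap channel in [11], which gives achievable rates. We know of no covert capacity result for it.

Limited collusion raises two difficulties. First, the wardens may use the codebook to decide what to tell each other. Message and key together contain only $O(\sqrt n)$ bits, so cut-set bounds say nothing once the wardens exchange more than that. Results on oblivious relays [12] do not apply, because they assume that the codebook is unknown. Second, a transmission creates correlations of order $1/\sqrt n$ between sensors. Detecting such correlations is the Gaussian Gap-Hamming problem, whose communication complexity is known up to constant factors [13], [14]. A sharp constant is known for estimating a correlation from unlimited samples [15], but it does not determine the error probability of a test.

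This paper makes three contributions.

1. We find the covert capacity for every vector of cooperation rates and every key throughput, with no restriction on the encoder or on the number of rounds (Theorem 1). The model of [5] is the case of infinite rates.
2. We find the size at which a random codebook becomes indistinguishable from its generating process for all protocols of given rates (Lemma 4).
3. We show that the inner product of two independent vectors of high entropy contains an independent Gaussian summand, and we find its variance (Theorem 6). This gives the best error probability for testing weak correlations with limited communication (Theorem 5 and Corollary 7).

## II. Channel Model

### A. Notation

Logarithms are natural. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order. The standard Gaussian measure on $\mathbb R^n$ is $\gamma$, and $Q(\cdot)$ is the Gaussian tail function. We use the shell
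$$\mathcal S=\{z\in\mathbb R^n:\ \big||z|^2-n\big|\le n^{2/3}\}.$$

### B. System Model

Alice has $m$ antennas and sends $X\in\mathbb R^{m\times n}$. Bob and the $J$ wardens observe
$$Y=H_bX+N_b,\qquad Z_j=X^\top h_j+N_j\in\mathbb R^n,\quad j=1,\dots,J.$$
All noise entries are independent and standard Gaussian. The channels are known to everyone, and we set $G_b=H_b^\top H_b$. As in [5], the vectors $h_1,\dots,h_J$ span $\mathbb R^m$. When Alice is silent, $(Z_1,\dots,Z_J)$ has law $Q_0=\gamma^{\otimes J}$.

A deterministic *protocol* is a finite binary tree. At each internal node, a designated warden broadcasts one bit, which is a function of his own observation. Each leaf is labeled "alarm" or "no alarm". A randomized protocol is a mixture of deterministic ones, selected by shared randomness.

Fix any sequence $\Delta_n$ with $\Delta_n/\log n\to\infty$ and $\Delta_n/n\to0$. A protocol has *rates* $R\in[0,\infty]^J$ if warden $j$ broadcasts at most $(nR_j+\Delta_n)/\log 2$ bits on every path. Rate zero thus allows sublinear communication. Define
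$$\mathbb V_R(P,P')=\sup\,|P(\text{alarm})-P'(\text{alarm})|,$$
where the supremum is over protocols of rates $R$. Deterministic protocols suffice. The infimum of the sum of false-alarm and missed-detection probabilities is $1-\mathbb V_R$. For infinite rates, $\mathbb V_R$ is the usual variational distance.

We use two standard properties of deterministic protocols.

- The observations that lead to a given leaf form a rectangle $A=A_1\times\dots\times A_J$.
- If all observations except $Z_j$ are fixed, at most $e^{nR_j+\Delta_n}$ leaves can be reached, and their sides $A_j$ partition $\mathbb R^n$.

### C. Problem Formulation

The message $W$ and the secret key $S$ are independent and uniform on sets of sizes $M_n$ and $K_n$. Alice draws $X$ from an arbitrary law that depends on $V=(W,S)$. Bob estimates $W$ from $(Y,S)$, with average error probability $P_e^{(n)}$. The code is public. Let $\widehat Q$ be the law that it induces at the wardens. Fix $\delta\in(0,1)$ and set $d=Q^{-1}\big(\frac{1-\delta}2\big)$.

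**Definition.** A pair $(r,k)$ is achievable if some sequence of codes satisfies
$$\liminf_{n\to\infty}\frac{\log M_n}{d\sqrt n}\ge r,\quad \limsup_{n\to\infty}\frac{\log K_n}{d\sqrt n}\le k,\quad P_e^{(n)}\to0,\quad \mathbb V_R(\widehat Q,Q_0)\le\delta .$$
The covert capacity $C(k)$ is the supremum of the $r$ for which $(r,k)$ is achievable.

## III. Main Results

Set
$$D_j=e^{-2R_j},\qquad \omega_{jj}=1,\qquad \omega_{ij}=1-D_iD_j\quad(i\ne j),$$
$$G_j=h_jh_j^\top+\sum_{i\ne j}(1-D_i)\,h_ih_i^\top .$$
For symmetric $m\times m$ matrices, define
$$\langle\Sigma,\Sigma'\rangle_R=\frac12\sum_{i,j}\omega_{ij}\,(h_i^\top\Sigma h_j)(h_i^\top\Sigma' h_j),\qquad \|\Sigma\|_R^2=\langle\Sigma,\Sigma\rangle_R .$$

**Theorem 1.** *For all $R\in[0,\infty]^J$, $\delta\in(0,1)$ and $k\ge0$,*
$$C(k)=\max\Big\{\operatorname{tr}(G_b\Gamma):\ 0\preceq\Gamma\preceq\Sigma,\ \ \|\Sigma\|_R\le1,\ \ \operatorname{tr}\big((G_j-G_b)\Gamma\big)\le k\ \ \forall j\Big\}.\tag{1}$$
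*If some $\Gamma\succeq0$ satisfies $\operatorname{tr}(G_j\Gamma)<\operatorname{tr}(G_b\Gamma)$ for all $j$, then every throughput below $C(0)$ is achievable with $K_n=1$.*

Here $\Gamma$ is the normalized covariance of the codewords, and $\Sigma-\Gamma$ is that of artificial noise. Since $\omega_{jj}=1$ and the $h_j$ span $\mathbb R^m$, all feasible pairs lie in a compact set that does not depend on $R$ or $k$.

### A. Converse Proof

**Proposition 2.** *If $(r,k)$ is achievable, then $r$ is at most the right side of (1).*

*Proof.* Suppose that $r$ is larger. We construct a protocol, show that a fixed fraction of the code must escape it, and derive a contradiction from that fraction.

*a) A separating direction.* By compactness, the value of (1) is upper semicontinuous in $(k,D_1,\dots,D_J)$. We may therefore choose $\eta>0$, and slightly increase each $D_j<1$, so that the value at $k+\eta$ is below $r-\eta$. We use these modified $D_j$ throughout the proof. Thus either $D_j=1$, or $\frac12\log(1/D_j)<R_j$.

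Let $\mathcal K$ be the set of $\Sigma$ for which some $0\preceq\Gamma\preceq\Sigma$ satisfies
$$\operatorname{tr}(G_b\Gamma)\ge r-\eta,\qquad \operatorname{tr}\big((G_j-G_b)\Gamma\big)\le k+\eta\quad\forall j .$$
This set is closed and convex, and its elements have $\|\Sigma\|_R>1$. Normalizing an element of least norm gives $\Sigma^\circ$ and $\lambda>1$ such that
$$\|\Sigma^\circ\|_R=1,\qquad \langle\Sigma^\circ,\Sigma\rangle_R>\lambda\quad\text{for all }\Sigma\in\mathcal K.\tag{2}$$
If $\mathcal K$ is empty, any $\Sigma^\circ$ of norm one will do. Write $\Sigma_X=XX^\top/(2d\sqrt n)$ and
$$\mathcal A=\{\|X\|_F^2\le n^{3/4},\ \ \langle\Sigma^\circ,\Sigma_X\rangle_R\le\lambda\}.$$

*b) A protocol for the wardens.* The protocol has four steps.

**Step 1.** An alarm is raised if some $|Z_j|^2$ exceeds $n+n^{2/3}$. This has probability $o(1)$ under $Q_0$. It has probability $1-o(1)$, uniformly, when $\|X\|_F^2>n^{3/4}$.

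**Step 2.** Warden $j$ publishes
$$\bar Z_j=(1-D_j)Z_j+\sqrt{D_j(1-D_j)}\,N_j',$$
where $N_j'$ is fresh standard Gaussian noise. Nothing is sent if $D_j=1$. Otherwise, choose finite $R',R''$ with $\frac12\log(1/D_j)<R'<R''<R_j$ and use rejection sampling. The shared randomness lists $\lceil e^{nR''}\rceil$ candidates drawn from $\mathcal N(0,(1-D_j)I)$. The warden accepts each with probability $\min(1,e^{-nR'}p)$, where $p$ is the density ratio of the desired law to the candidate law. He broadcasts the first accepted index.

When $|Z_j|^2\le n+n^{2/3}$, we have $\log p\le\frac n2\log(1/D_j)+o(n)$ with probability $1-o(1)$ under the desired law. The published vector is therefore within $o(1)$ of that law in variational distance. We treat it as exact.

**Step 3.** Put $\bar T_{jj}=(|Z_j|^2-n)/\sqrt n$ and, for $i\ne j$,
$$\bar T_{ij}=\frac{\langle Z_i,Z_j\rangle-\langle Z_i-\bar Z_i,Z_j-\bar Z_j\rangle}{\sqrt n}=\frac{\langle \bar Z_i,Z_j\rangle+\langle Z_i,\bar Z_j\rangle-\langle\bar Z_i,\bar Z_j\rangle}{\sqrt n}.$$
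Each inner product on the right is known to some warden. Hence $O(\log n)$ bits suffice to compute $\bar T=\frac12\sum_{i,j}(h_i^\top\Sigma^\circ h_j)\bar T_{ij}$ up to $o(1)$. An alarm is raised if $\bar T>\lambda d$.

Under $Q_0$, the $\bar T_{ij}$ with $i\le j$ are uncorrelated, with variance $2$ for $i=j$ and $\omega_{ij}$ otherwise. So $\bar T$ is asymptotically $\mathcal N(0,1)$. An input with $\|X\|_F^2\le n^{3/4}$ adds to $\bar T$ the constant $2d\langle\Sigma^\circ,\Sigma_X\rangle_R$ and a centered term of variance $O(n^{-1/4})$. The false-alarm probability of this step is thus $Q(\lambda d)+o(1)$. Any input outside $\mathcal A$ passes Steps 1 and 3 with probability at most $Q(\lambda d)+o(1)$.

**Step 4.** Warden $j$ now holds $Z_j$ and $(\bar Z_i)_{i\ne j}$. After scaling, these form an observation $O_j=H_jX+N$ with $H_j^\top H_j=G_j$. For each value $v$ of $V$, let
$$\mathcal L_{j,v}(o)=\mathbb E\big[\mathbf 1_{\mathcal A}\exp\big(\langle H_jX,o\rangle-\tfrac12\|H_jX\|_F^2\big)\,\big|\,V=v\big].$$
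Warden $j$ raises an alarm if $\max_v\mathcal L_{j,v}(O_j)>nM_nK_n$. By Markov's inequality, this step has false-alarm probability at most $J/n$.

*c) Existence of a good sub-ensemble.* The two error probabilities of the protocol sum to at least $1-\delta=2Q(d)$. With $\beta=Q(d)-Q(\lambda d)>0$, this gives
$$\mathbb P\big(\mathcal A,\ \mathcal L_{j,V}(O_j)\le nM_nK_n\ \forall j\big)\ge2\beta-o(1).$$
Given $(V,X)$, the variable $\log\mathcal L_{j,V}(O_j)$ is an $O(n^{3/8})$-Lipschitz function of Gaussian noise. It is therefore within $n^{2/5}$ of its conditional mean $\ell_j(V,X)$ with probability $1-o(1)$. For large $n$, the event
$$\mathcal E=\mathcal A\cap\{\ell_j(V,X)\le\log(nM_nK_n)+n^{2/5}\ \forall j\}$$
has probability at least $\beta$. Following the change-of-measure method [16], we condition on $\mathcal E$ and mark the resulting law with a prime. Since $\mathcal E$ depends only on $(V,X)$, the channels are unchanged.

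*d) Bounds on message and key.* For $G\succeq0$, let $\Psi(G)$ be the relative entropy of $G^{1/2}X+N$ with respect to $N$, conditionally on $V$, under the primed law.

The conditional likelihood ratio of $O_j$ given $V=v$ is at most $\mathcal L_{j,v}/\mathbb P(\mathcal E\mid V=v)$. Jensen's inequality gives $\mathbb E'\log(1/\mathbb P(\mathcal E\mid V))\le\log(1/\beta)$. Hence
$$\Psi(G_j)\le\log(M_nK_n)+o(\sqrt n).\tag{3}$$
Under the primed law, each value of $V$ has probability at most $1/(\beta M_nK_n)$, so $H'(W|S)\ge\log(\beta M_n)$. Bob's error probability is at most $P_e^{(n)}/\beta$. Fano's inequality gives
$$\Psi(G_b)\ge I'(W;Y|S)\ge(1-o(1))\log M_n-O(1).\tag{4}$$

Next,
$$\Psi(G)=\tfrac12\operatorname{tr}(G\,\mathbb E'XX^\top)-I'(X;G^{1/2}X+N\mid V).$$
The mutual information is concave in $G$, and its gradient is half the error covariance matrix of the conditional mean estimator [17]. Thus $\Psi$ is convex, and it has at $G_b$ a subgradient $d\sqrt n\,\Gamma$ with $0\preceq\Gamma\preceq\mathbb E'\Sigma_X$. If $G_b$ is singular, take a limit of gradients at $G_b+\epsilon I$. Since $\Psi(0)=0$,
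$$\Psi(G_b)\le d\sqrt n\operatorname{tr}(G_b\Gamma),\qquad d\sqrt n\operatorname{tr}\big((G_j-G_b)\Gamma\big)\le\Psi(G_j)-\Psi(G_b).$$
By (3) and (4), the matrix $\min(1,rd\sqrt n/\log M_n)\,\Gamma$ shows that $\mathbb E'\Sigma_X\in\mathcal K$ for large $n$. But $\langle\Sigma^\circ,\mathbb E'\Sigma_X\rangle_R\le\lambda$, because $\mathcal E\subseteq\mathcal A$. This contradicts (2). ∎

### B. Achievability Proof

**Proposition 3.** *If $(\Gamma,\Sigma)$ is feasible in (1), then $(\operatorname{tr}(G_b\Gamma),k)$ is achievable.*

*Proof.* The set of achievable pairs is closed, by a diagonal argument. We may therefore assume $\|\Sigma\|_R<1$ and allow a slack $\eta>0$ in the throughputs. We may also assume $\operatorname{tr}(G_b\Gamma)>\eta$.

*a) Covert stochastic process.* For a symmetric $J\times J$ matrix $\Lambda$, let $Q_\Lambda$ be the law under which the $n$ vectors of simultaneous samples at the wardens are i.i.d. $\mathcal N(0,I+\Lambda/\sqrt n)$. An input with i.i.d. $\mathcal N(0,2d\Sigma/\sqrt n)$ columns induces $Q_{\Lambda(\Sigma)}$, where $\Lambda(\Sigma)_{ij}=2d\,h_i^\top\Sigma h_j$.

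*b) Random code generation.* Draw $M_nK_n$ independent codewords with i.i.d. $\mathcal N(0,2d\Gamma/\sqrt n)$ columns. Alice sends her codeword plus fresh noise with i.i.d. $\mathcal N(0,2d(\Sigma-\Gamma)/\sqrt n)$ columns. Take
$$M_n=\big\lceil e^{d\sqrt n(\operatorname{tr}(G_b\Gamma)-\eta)}\big\rceil,$$
and let $K_n$ be the least positive integer with
$$\log(M_nK_n)\ge d\sqrt n\,\big(\max_j\operatorname{tr}(G_j\Gamma)+\eta\big).\tag{5}$$
The key throughput is at most $k+2\eta$.

*c) Channel reliability analysis.* Bob treats the artificial noise as channel noise. His information density has mean $d\sqrt n\operatorname{tr}(G_b\Gamma)+O(1)$ and variance $O(\sqrt n)$. Shannon's threshold bound gives $\mathbb E P_e^{(n)}\to0$.

*d) Covertness analysis.* The next lemma is proved in Appendix A. The protocol in its statement may depend on the realized codebook.

**Lemma 4.** *Let $\widehat Q_1$ be the law at the wardens when a uniformly chosen codeword is sent without artificial noise. Under (5), $\mathbb V_R(\widehat Q_1,Q_{\Lambda(\Gamma)})\to0$ in probability.*

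The wardens can simulate the artificial noise with shared randomness, so
$$\mathbb V_R(\widehat Q,Q_{\Lambda(\Sigma)})\le\mathbb V_R(\widehat Q_1,Q_{\Lambda(\Gamma)}).$$
Theorem 5 below gives
$$\mathbb V_R(Q_{\Lambda(\Sigma)},Q_0)\to1-2Q(d\|\Sigma\|_R)<\delta .$$

*e) Identification of a specific code.* By the triangle inequality and Markov's inequality, the random code is reliable and covert with probability tending to one. ∎

For the last statement of Theorem 1, mix an optimal pair for $k=0$ with a small multiple of a strictly feasible one. Then (5) holds with $K_n=1$ for small $\eta$.

## IV. Detection of Weak Correlations with Limited Communication

We now show that no protocol improves on Steps 1–3 against an i.i.d. Gaussian process.

**Theorem 5.** *For every symmetric $\Lambda$,*
$$\lim_{n\to\infty}\mathbb V_R(Q_\Lambda,Q_0)=1-2Q(\vartheta/2),\qquad \vartheta^2=\frac12\sum_{i,j}\omega_{ij}\Lambda_{ij}^2 .$$

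A lower bound on the variance that the wardens leave unexplained would not determine their error probability. We need to show that the unexplained part contains independent Gaussian noise.

Let $\mathcal G_\sigma$ be the set of laws $\rho*\mathcal N(0,\sigma^2)$, where $\rho$ is any law on $\mathbb R$. Let $\operatorname{dist}(T,\mathcal G_\sigma)$ be the bounded-Lipschitz distance from the law of $T$ to this set. It is convex in the law of $T$ and invariant under shifts.

**Theorem 6.** *Let $\sigma>0$. For each $n$, let $x$ and $y$ be independent random vectors in the ball of radius $\sqrt{2n}$ of $\mathbb R^n$, whose densities satisfy*
$$\|f\|_\infty\|g\|_\infty\le(2\pi e\sigma)^{-n}e^{o(n)}.\tag{6}$$
*Then $\operatorname{dist}(\langle x,y\rangle/\sqrt n,\ \mathcal G_\sigma)\to0$.*

Uniform laws on balls show that the variance $\sigma^2$ cannot be increased. The proof is in Appendix B.

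*Proof of Theorem 5.* Suppose $\vartheta>0$ and run Steps 1–3 with weights $\Lambda_{ij}/\vartheta$. Up to an arbitrarily small loss of rate, the statistic is asymptotically $\mathcal N(0,1)$ under $Q_0$ and $\mathcal N(\vartheta,1)$ under $Q_\Lambda$. The threshold $\vartheta/2$ gives the lower bound.

For the upper bound, fix any sequence of deterministic protocols and work under $Q_0$. Put
$$T_{ij}=\frac{\langle Z_i,Z_j\rangle-n\mathbf 1\{i=j\}}{\sqrt n},\qquad T=\frac12\sum_j\Lambda_{jj}T_{jj}+\sum_{i<j}\Lambda_{ij}T_{ij},$$
$$\vartheta_0^2=\frac12\|\Lambda\|_F^2,\qquad \sigma^2=\sum_{i<j}D_iD_j\Lambda_{ij}^2=\vartheta_0^2-\vartheta^2 .$$
Then $T$ is asymptotically $\mathcal N(0,\vartheta_0^2)$, and $\log(dQ_\Lambda/dQ_0)=T-\vartheta_0^2/2+o_P(1)$.

*a) Decoupling the pairs.* Given a leaf, the $Z_j$ are independent. We apply the weak regularity lemma [18] in the following form. Take $\eta>0$ and finitely many functions $\varphi(Z_i,Z_j)$ of modulus at most one. The range of each $Z_j$ can be partitioned so that
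$$\big|\mathbb E[(\varphi-\bar\varphi)\,u(Z_i)v(Z_j)]\big|\le\eta\quad\text{whenever }|u|,|v|\le1,$$
where $\bar\varphi$ is the conditional mean given the parts. The number of parts depends only on $\eta$ and the number of functions.

Apply this on each leaf to the functions $e^{\mathrm i\theta\Lambda_{ij}T_{ij}}$, $i<j$, for finitely many $\theta$. Start from partitions on which each $e^{\mathrm i\theta\Lambda_{jj}T_{jj}/2}$ is constant up to $\eta$. Let $\eta\to0$ and let the set of $\theta$ exhaust the rationals, slowly enough that there are at most $n$ parts. Each warden announces his part, and we also arrange that each part lies inside or outside $\mathcal S$. This refinement costs $O(\log n)$ bits.

Given a refined leaf, draw independent copies of the $T_{ij}$, $i\le j$, from their conditional laws, and form $T^*$ from them as $T$ is formed. In the product $e^{\mathrm i\theta T}$, replace the factors by their conditional means one at a time. Once the variables other than $Z_i,Z_j$ are fixed, the factors other than the $(i,j)$ one have the form $u(Z_i)v(Z_j)$. Each replacement therefore costs $O(\eta)$. For $F$ equal to the alarm event or its complement, and every rational $\theta$,
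$$\mathbb E[\mathbf 1_Fe^{\mathrm i\theta T}]-\mathbb E[\mathbf 1_Fe^{\mathrm i\theta T^*}]\to0.\tag{7}$$
The sequence $T^*$ is tight, because each of its summands has the same marginal law as in $T$.

*b) The Gaussian summand.* By the second property of protocols, with probability $1-o(1)$ the refined leaf has $A_j\subseteq\mathcal S$ and $\gamma(A_j)\ge e^{-nR_j-o(n)}$ for every $j$ with $R_j<\infty$. The conditional density of $Z_j$ is then at most $(2\pi eD_j)^{-n/2}e^{o(n)}$.

By Theorem 6, the conditional law of $T_{ij}$ is within $o(1)$ of $\mathcal G_{\sqrt{D_iD_j}}$. This is trivial if $D_iD_j=0$. Hence the conditional law of $T^*$ is within $o(1)$ of $\mathcal G_\sigma$.

Pass to a subsequence. By (7), the laws of $T$ restricted to "alarm" and "no alarm" converge to
$$\rho_1*\mathcal N(0,\sigma^2)\quad\text{and}\quad\rho_0*\mathcal N(0,\sigma^2),\tag{8}$$
for some nonnegative measures $\rho_1,\rho_0$. Comparing characteristic functions gives $\rho_0+\rho_1=\mathcal N(0,\vartheta^2)$.

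*c) The best test.* By Le Cam's third lemma,
$$Q_\Lambda(\text{alarm})-Q_0(\text{alarm})\to\int\big(e^{u-\vartheta^2/2}-1\big)\rho_1(du).$$
Since $0\le\rho_1\le\mathcal N(0,\vartheta^2)$, the right side has modulus at most $1-2Q(\vartheta/2)$. ∎

**Corollary 7.** *Two parties hold independent standard Gaussian vectors $x,y\in\mathbb R^n$. They exchange at most $nR$ nats in total, $R>0$, in any number of rounds. The least probability of error in computing the sign of $\langle x,y\rangle$ tends to*
$$\tfrac1\pi\arcsin(e^{-R}).$$

*Proof.* There are at most $e^{nR+o(n)}$ refined leaves, so $\gamma(A_1)\gamma(A_2)\ge e^{-nR-o(n)}$ with probability $1-o(1)$. Condition (6) involves only this product. Thus (8) holds for $T=\langle x,y\rangle/\sqrt n$ with $\sigma=e^{-R}$. The limiting error is at least $\mathbb E\,Q(|U|/\sigma)$ with $U\sim\mathcal N(0,1-\sigma^2)$, which equals $\frac1\pi\arcsin\sigma$. This value is approached when one party sends $\bar x$ as in Step 2 and the other announces the sign of $\langle\bar x,y\rangle$. ∎

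## V. Comparison and Discussion

*Unlimited cooperation.* If all rates are infinite, every $G_j$ equals $G_w=\sum_jh_jh_j^\top$. Let $B=G_w^{-1/2}G_bG_w^{-1/2}\neq0$. For large $k$, (1) equals $\sqrt2\|B\|_F$, which is the capacity in [5, Theorem 1]. The least key throughput that attains it is $\sqrt2(\operatorname{tr}B-\operatorname{tr}B^2)^+/\|B\|_F$. The key throughput of [5] is therefore optimal.

*Sublinear cooperation.* If $R=0$, then $G_j=h_jh_j^\top$ and $\|\Sigma\|_R^2=\frac12\sum_j(h_j^\top\Sigma h_j)^2$. The wardens can combine their energy measurements. They cannot combine their information about the codeword, even if they exchange $n^{0.99}$ bits, far more than the message and key contain.

*Identical wardens.* Let $m=1$, $G_b=b$, $h_j^2=w$ and $D_j=D$. Then
$$C(k)=\min\left\{\frac bw\sqrt{\frac2{J+J(J-1)(1-D^2)}},\ \ \frac{bk}{w\,(1+(J-1)(1-D))-b}\right\},$$
where the second term is omitted if its denominator is not positive. With ample key, the capacity decays as $J^{-1/2}$ under sublinear cooperation and as $J^{-1}$ at any fixed positive rate. No key is needed if $b/w>1+(J-1)(1-D)$, and $C(0)=0$ if the reverse strict inequality holds.

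*Artificial noise.* The matrix $(\omega_{ij})$ need not be positive semidefinite; take $R=(\infty,0,0)$. Adding noise can then reduce $\|\Sigma\|_R$, by cancelling correlations that the wardens can measure. This is why (1) contains two matrices.

The results are first-order in $n$. They assume known channels, one antenna per warden, and messages heard by all wardens. We leave other cooperation graphs and multi-antenna wardens of finite rate open.

## Appendix A: Proof of Lemma 4

There are too many protocols for a union bound. We prove instead a lower bound on $\widehat Q_1(A)$ that holds for all rectangles at once.

Let $c$ be a random codeword, and set $s_j=c^\top h_j$ and $e_j=\frac12\mathbb E|s_j|^2=d\sqrt n\,h_j^\top\Gamma h_j$. For $E\subseteq\mathbb R^n$, put $L_E(s)=\gamma(E-s)/\gamma(E)$. For a rectangle $A$, the ratio $\widehat Q_1(A)/Q_0(A)$ is the codebook average of $\prod_jL_{A_j}(s_j)$. At a cost of one bit per warden, we assume that every side of every leaf lies inside or outside $\mathcal S$.

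**Lemma 8.** *Let $Z_j=s_j+N_j$ for all $j$, and let $A$ be the leaf reached. If $R_j<\infty$ and $\eta'>0$, then, uniformly over protocols,*
$$\mathbb P\big(\log L_{A_j}(s_j)>(1-D_j)e_j+\eta'\sqrt n\big)\to0 .$$

*Proof.* Assume $e_j>0$, and condition on the other observations. Then $s=s_j$ has law $\mathcal N(\mu,\epsilon I)$ with $n\epsilon/2\le e_j$, and $|\mu|=O_P(1)$. The possible sides partition $\mathbb R^n$ into $L\le e^{nR_j+o(n)}$ cells. For a cell $E$, write
$$\log L_E(s)=\imath(s,E)+\log\frac{\mathbb P(Z_j\in E)}{\gamma(E)},\qquad \imath(s,E)=\log\frac{\gamma(E-s)}{\mathbb P(Z_j\in E)} .$$
At the realized cell, the ratio $\mathbb P(Z_j\in E)/\gamma(E)$ has mean at most $1+\chi^2(\mathcal N(\mu,(1+\epsilon)I)\|\gamma)=O_P(1)$. It remains to bound $\imath$.

With $\rho=\epsilon/(1+\epsilon)$, we have $s-\mu=\rho(Z_j-\mu)+\xi$, where $\xi\sim\mathcal N(0,\rho I)$ is independent of $Z_j$. For $E\subseteq\mathcal S$, the gradient of $\imath(\cdot,E)$ has norm at most $\sqrt{2n}+|s|$. By the Gaussian Poincaré inequality, $\imath$ has conditional variance $O(\sqrt n)$ given $Z_j=z\in\mathcal S$. It therefore suffices to bound its conditional mean $\ell(z)$.

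For a cell $E\subseteq\mathcal S$, let $E'$ be the part on which $\ell>(1-D_j)e_j+\eta'\sqrt n/2$. Suppose that $\mathbb P(Z_j\in E')\ge1/(nL)$. Given $E'$, the density of $Z_j$ is at most $(2\pi eD_j)^{-n/2}e^{o(n)}$. The entropy power inequality gives
$$\frac{e^{2h(s|E')/n}}{2\pi e}\ge\rho+\rho^2(D_j-o(1))=\epsilon\big(1-(1-D_j)\epsilon-o(\epsilon)\big).$$
Also $\mathbb E[|s-\mu|^2\mid E']=n\epsilon(1+o(\epsilon))$. Hence
$$\mathbb D(P_{s|E'}\|P_s)\le(1-D_j)n\epsilon/2+o(\sqrt n).$$
Since $e^{\imath(s,E)}$ has mean one under $P_s$, the Donsker–Varadhan inequality bounds $\mathbb E[\ell(Z_j)\mid E']$ by this divergence. For large $n$, this contradicts the definition of $E'$. So the sets $E'$ have total probability at most $1/n$. ∎

The next lemma applies Maurey's sampling argument [19] separately at each level of each function. High levels need few samples, which makes the resulting code size exact.

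**Lemma 9.** *Fix $J$. For each $j$, let $\mathcal F_j$ be the convex hull of at most $e^\nu$ functions with values in $[0,B_j]$, and let $1\le b_j\le B_j\le e^\nu$. Let $\widehat P$ be the empirical law of*
$$M\ge\nu^8\max_jB_j\prod_{i\ne j}b_i$$
*independent samples from a law $P$. As $\nu\to\infty$, with probability $1-o(1)$, simultaneously for all $f_j\in\mathcal F_j$,*
$$\mathbb E_{\widehat P}\prod_jf_j\ \ge\ (1-o(1))\,\mathbb E_P\prod_j\min(f_j,b_j)-o(1).$$

*Proof.* Let $\alpha=1/\nu$. Consider the levels $u_j=b_j(1-\alpha)^l$, $l\ge0$, that are at least $e^{-J\nu}$. There are $O(\nu^2)$ of them for each $j$.

Given $f_j$ and $u_j$, draw $t_j=\lceil\nu^4B_j/u_j\rceil$ generators independently, according to the weights that represent $f_j$. Let $E_j$ be the set on which their average is at least $(1-\alpha)u_j$. By Bernstein's inequality, a point with $f_j\ge u_j$ falls outside $E_j$ with probability at most $e^{-\nu^2/3}$. A point with $f_j<(1-2\alpha)u_j$ falls inside with at most the same probability. Some draw therefore satisfies
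$$P(\{f_j\ge u_j\}\setminus E_j)+\widehat P(E_j\setminus\{f_j\ge(1-2\alpha)u_j\})\le2e^{-\nu^2/3}.$$
The set $E_j$ belongs to a family of at most $e^{\nu t_j}$ sets, and this family depends on neither $f_j$ nor the sample.

For a fixed set $E$, Chernoff's bound gives $\widehat P(E)\ge(1-\alpha)P(E)-\tau/(\alpha M)$, except with probability $e^{-\tau}$. Take $\tau=2\nu\sum_jt_j$, and apply a union bound over all intersections $\bigcap_jE_j$ and all levels. With probability $1-o(1)$, for all functions and all levels,
$$\widehat P\big(f_j\ge(1-2\alpha)u_j\ \forall j\big)\ge(1-\alpha)P(f_j\ge u_j\ \forall j)-\frac{4\nu^6}M\sum_j\frac{B_j}{u_j}-2Je^{-\nu^2/3}.$$

Multiply by $\prod_j\alpha u_j$ and sum over the levels. For $y\ge0$,
$$(1-\alpha)\min(y,b_j)-e^{-J\nu}\le\sum_{u_j\le y}\alpha u_j\le\min(y,b_j).$$
The left side sums to at most $(1-2\alpha)^{-J}\mathbb E_{\widehat P}\prod_jf_j$. The main term on the right sums to at least $(1-\alpha)^{J+1}\mathbb E_P\prod_j\min(f_j,b_j)-Je^{-\nu}$. The remaining terms sum to
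$$O\Big(\frac{\nu^7}M\max_jB_j\prod_{i\ne j}b_i+e^{J\nu-\nu^2/3}\Big)=o(1).\qquad∎$$

*Proof of Lemma 4.* Set $\eta'=d\eta/(2J)$ and
$$B_j=e^{e_j+\eta'\sqrt n},\qquad b_j=e^{(1-D_j)e_j+\eta'\sqrt n}.$$
Then $\log(B_j\prod_{i\ne j}b_i)=d\sqrt n(\operatorname{tr}(G_j\Gamma)+\eta/2)$. For $A_j\subseteq\mathcal S$, define
$$k_j(c,z)=\mathbf 1\{|s_j|^2\le n\}\min\big(e^{\langle s_j,z\rangle-|s_j|^2/2},B_j\big),\qquad f_j(c)=\int k_j(c,z)\,\gamma(dz\mid A_j).$$
Clearly $f_j(c)\le L_{A_j}(s_j)$. Rounding $z$ to a $1/n$-net of $\mathcal S$ changes $k_j$ by a factor of at most $e^{1/\sqrt n}$, and the net has at most $e^{n^2}$ points. By (5), Lemma 9 applies with $\nu=n^2$. With probability $1-o(1)$, the codebook satisfies, for every rectangle $A\subseteq\mathcal S^J$,
$$\widehat Q_1(A)\ge(1-o(1))\,Q_0(A)\,\mathbb E_c\prod_j\min(f_j(c),b_j)-o(1)\,Q_0(A).\tag{9}$$

Fix such a codebook and any protocol. Send a fresh codeword $c$, so that $Z\sim Q_{\Lambda(\Gamma)}$. Let $\mathcal H$ be the event that, for all $j$,
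$$Z_j\in\mathcal S,\qquad |s_j|^2\le n,\qquad \langle s_j,Z_j\rangle-\tfrac12|s_j|^2\le\log B_j,\qquad f_j(c)\le b_j,$$
where $f_j$ corresponds to the leaf reached. The first three conditions hold with probability $1-o(1)$ by Chebyshev's inequality. The last follows from Lemma 8 if $R_j<\infty$, and is automatic otherwise.

On $\mathcal H$, each $k_j$ equals the true likelihood ratio. Hence $Q_0(A)\,\mathbb E_c\prod_j\min(f_j,b_j)\ge\mathbb P(Z\in A,\mathcal H)$ for every leaf $A\subseteq\mathcal S^J$. Summing (9) over any set $F$ of leaves gives $\widehat Q_1(F)\ge Q_{\Lambda(\Gamma)}(F)-o(1)$, uniformly over protocols. Apply this to the alarm event and to its complement. ∎

## Appendix B: Proof of Theorem 6

Call a random vector $x\in\mathbb R^n$ *$\kappa$-regular* if
$$|x|^2\le\kappa n\quad\text{and}\quad\mathbb Ee^{\langle u,x\rangle}\le\kappa e^{\kappa|u|^2}\ \text{ for all }u .$$
Parts a) and b) prove the conclusion for independent $\kappa$-regular vectors that satisfy (6), with $\kappa$ fixed. Part c) reduces the general case to this one. Write $T=\langle x,y\rangle/\sqrt n$.

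*a) The limit is a Gaussian scale mixture.* Regularity gives $\mathbb Ee^{\lambda T}\le\kappa e^{\kappa^2\lambda^2}$. The same bound holds for the normalized inner product of two independent copies of $x$, or of $y$. Pass to a subsequence along which $T$ converges in law. Its moments then converge to limits $M_p$.

Fix $t\in(0,1)$, and let $\tilde x=\sqrt t\,x+N$ with $N\sim\gamma$ independent. The density of $\tilde x$ relative to $\gamma$ has second moment $\mathbb Ee^{t\langle x,x'\rangle}\le\kappa e^{\kappa^2t^2n}$, where $x'$ is an independent copy of $x$. By Cauchy–Schwarz, a set $E$ with $\mathbb P(\tilde x\in E)\ge e^{-t^2n}$ has $\gamma(E)\ge\kappa^{-1}e^{-(\kappa^2+2)t^2n}$. By Gaussian concentration, for large $n$ its $Ct\sqrt n$-neighborhood $E^+$ has $\gamma(E^+)\ge1-e^{-t^2n}$, where $C$ depends only on $\kappa$.

Thus $\mathbb P(\tilde x\in E)\le\gamma(E^+)+e^{-t^2n}$ for every $E$. Strassen's theorem [20] gives a coupling, independent of $y$, with
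$$\tilde x=\zeta+tv,\qquad \zeta\sim\gamma,\qquad \mathbb P(|v|>C\sqrt n)\le e^{-t^2n}.$$
The exceptional event is negligible for moments, so $\limsup_n\mathbb E(|v|/\sqrt n)^p\le C^p$ for every $p$.

Put $G=\langle\zeta,y\rangle/\sqrt n$ and $U=\langle v,y\rangle/\sqrt n$. Define Hermite polynomials $H_l$ of variance $|y|^2/n$ by
$$\sum_l\frac{\lambda^l}{l!}H_l(z)=e^{\lambda z-\lambda^2|y|^2/(2n)},$$
and let $c_{j,l}=\mathbb E[U^jH_l(G)]$. We compute $\mathbb EH_p(\langle\tilde x,y\rangle/\sqrt n)$ from each of the two expressions for $\tilde x$. This gives
$$t^{p/2}\,\mathbb ET^p=\sum_{j=0}^p\binom pjt^jc_{j,p-j}.\tag{10}$$

We need two bounds on the coefficients. Regularity of $y$ and Cauchy–Schwarz give, for large $n$,
$$|c_{j,l}|\le C_j\sqrt{l!\,\kappa^l},\tag{11}$$
with $C_j$ independent of $t$. Next, write $c_{j,l}=\mathbb E\big\langle(v/\sqrt n)^{\otimes j},\ \mathbb E_y[y^{\otimes j}H_l(G)]\big\rangle$. Cauchy–Schwarz and the orthogonality relation for Hermite polynomials give, with $y'$ an independent copy of $y$,
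$$c_{j,l}^2\le\mathbb E\Big(\frac{|v|^2}n\Big)^j\cdot\frac{l!}{n^l}\,\mathbb E\langle y,y'\rangle^{j+l}=O\big(n^{(j-l)/2}\big).$$
Hence $c_{j,l}\to0$ whenever $j<l$.

Along a further subsequence, all $c_{j,l}$ converge. Let $m_j(t)=\lim c_{j,j}/j!$. By (11) and dominated convergence, $\mathbb E[U^je^{\lambda G-\lambda^2|y|^2/(2n)}]$ converges to a polynomial in $\lambda$ of degree at most $j$, in which $\lambda^j$ has coefficient $m_j(t)$. For any finite real sequence $(a_i)$,
$$\mathbb E\Big[\Big(\sum_ia_i(U/\lambda)^i\Big)^2e^{\lambda G-\lambda^2|y|^2/(2n)}\Big]\ge0 .$$
Letting $n\to\infty$ and then $\lambda\to\infty$ gives $\sum_{i,j}a_ia_jm_{i+j}(t)\ge0$.

In the limit of (10), only terms with $j\ge p/2$ survive. By (11),
$$M_{2j+1}=O(\sqrt t),\qquad M_{2j}=\frac{(2j)!}{j!}\,m_j(t)+O(t).$$
Let $t\to0$. The odd moments vanish, and the sequence $m_j=j!M_{2j}/(2j)!$ has positive semidefinite Hankel matrices. By Hamburger's theorem, $m_j=\mathbb E\varsigma^j$ for some real random variable $\varsigma$. The sub-Gaussian bound on $T$ shows that $m_j$ grows at most geometrically, so $\varsigma$ is bounded. Summing the moment series gives
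$$\lim_n\mathbb Ee^{\mathrm i\theta T}=\mathbb Ee^{-\theta^2\varsigma}.\tag{12}$$

*b) Every variance in the mixture is at least $\sigma^2$.* Let $\hat g(\xi)=\int g(y)e^{-2\pi\mathrm i\langle\xi,y\rangle}dy$. For $q\ge2$ and $1/p+1/q=1$, Beckner's inequality [21] states that
$$\|\hat g\|_q\le(p^{1/p}q^{-1/q})^{n/2}\|g\|_p .$$
We have $p^{1/p}\le e^{1/q}$, and $\|f\|_p\le\|f\|_\infty^{1/q}$ for any probability density. Fix $0<\sigma'<\sigma$ and $\theta>0$, and put $\epsilon=\theta/\sqrt n$. For large $n$, Hölder's inequality and (6) give
$$|\mathbb Ee^{\m{}\mathrm i\theta T}|\le\|f\|_p\,(2\pi/\epsilon)^{n/q}\,\|\hat g\|_q\le(e\,q\,\epsilon^2\sigma'^2)^{-n/(2q)} .$$
With $q=1/(\epsilon\sigma')^2$, the right side equals $e^{-\theta^2\sigma'^2/2}$. By (12), $\mathbb Ee^{-\theta^2\varsigma}\le e^{-\theta^2\sigma^2/2}$ for every $\theta$. Letting $\theta\to\infty$ shows that $2\varsigma\ge\sigma^2$ almost surely. Every subsequential limit of $T$ therefore lies in $\mathcal G_\sigma$.

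Since the sequences were arbitrary, the convergence is uniform over $\kappa$-regular pairs that satisfy (6) with a given $o(n)$ term.

*c) Reduction to regular vectors.* Decomposing a measure into weakly correlated pieces at a small entropy cost is an idea of Eldan [22], among others. We obtain sub-Gaussian pieces from the optimality conditions of rate-distortion theory [23].

Fix $\tau>0$. Among probability measures $\pi$ on the closed ball of radius $\sqrt{2n}$, choose one that maximizes
$$\int f(x)\log\Xi(x)\,dx,\qquad \Xi(x)=\int e^{-\tau|x-a|^2/2}\,\pi(da).$$
A maximizer exists by compactness. Put $f_a(x)=f(x)e^{-\tau|x-a|^2/2}/\Xi(x)$, so that $f=\int f_a\,\pi(da)$.

Perturbing $\pi$ toward a point mass shows that $\int f_a\le1$ for every $a$ in the ball, with equality for $\pi$-almost every $a$. The inequality extends to all $a\in\mathbb R^n$, because projection onto the ball reduces every distance $|x-a|$. Applying it at $a+u/\tau$ gives
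$$\int f_a(x)\,e^{\langle u,x-a\rangle}dx\le e^{|u|^2/(2\tau)}\quad\text{for all }u .$$
Also $\Xi\ge e^{-4\tau n}$ on the ball, so $\|f_a\|_\infty\le e^{4\tau n}\|f\|_\infty$. Decompose $g$ in the same way, with centers $b$.

Given $(a,b)$, write
$$T=\frac{\langle a,b\rangle}{\sqrt n}+\frac{\langle x-a,b\rangle}{\sqrt n}+\frac{\langle a,y-b\rangle}{\sqrt n}+\frac{\langle x-a,y-b\rangle}{\sqrt n}.$$
The second term depends only on $x$, the third only on $y$, and both are sub-Gaussian with a constant that depends only on $\tau$. Fix $\eta>0$, and condition on the intervals of length $\eta$ in which these two terms fall. Except with probability $\eta$, each interval has probability at least some $\beta(\eta,\tau)>0$.

For such intervals, $x-a$ and $y-b$ remain independent and are $\kappa$-regular, with $\kappa$ depending only on $(\eta,\tau)$. They satisfy (6) with $\sigma e^{-8\tau}$ in place of $\sigma$. The first three terms are constant up to $2\eta$. Parts a) and b), together with convexity and shift invariance of the distance, give
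$$\limsup_n\operatorname{dist}(T,\mathcal G_\sigma)\le O(\eta)+\sigma(1-e^{-8\tau}).$$
Let $\eta\to0$ and $\tau\to0$. ∎
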